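# Gutkin billiards with a variable angle are ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bialy proved that a convex billiard table in $\mathbb R^d$, $d\ge3$, with an invariant hypersurface of constant reflection angle is a ball. We allow the angle to depend on the boundary point and classify all solutions: the table is an ellipsoid, and the invariant hypersurface is a level set of the Joachimsthal integral. No convexity is assumed, and the result also holds in hyperbolic space and in the hemisphere. It follows from a local theorem that uses only the chords near a single chord.

## 1. Introduction

### Known results

A closed hypersurface $S$ has the *Gutkin property* with angle $\delta\in(0,\pi/2)$ if every chord making angle $\delta$ with $S$ at one end makes the same angle at the other end. Gutkin [8] classified the planar examples, which include non-circular curves. Curves in $\mathbb S^2$ and $\mathbb H^2$ were studied infinitesimally in [1].

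For hypersurfaces of $\mathbb R^d$ with positive principal curvatures, Bialy [4] proved that the Gutkin property forces a sphere if $d=3$, and obtained a partial result for $d>3$. In [5] he proved that it forces a sphere for every $d\ge 3$. To my knowledge this is the best previous result on the problem.

Two characterizations of ellipsoids are closely related.

* Arnold and Tabachnikov [2, Theorem 3] proved that a smooth closed strictly convex $S\subset\mathbb R^d$ is an ellipsoid if it has a nowhere zero normal field $N$ with $\langle N(p)+N(q),q-p\rangle=0$ for *all* $p,q\in S$.
* In dimension at least three only quadrics have caustics. This is due to Berger [3] and Gruber [7], and to Glutsyuk [6] in space forms.

Bialy has asked which higher-dimensional billiards have invariant hypersurfaces in phase space; see [4] and [9, §4.2.2].

### New results

Let $\mathbb M\subset\mathbb R^{d+1}$ be the space form of curvature $\kappa=0,1,-1$, realized as the hyperplane $X_0=1$, the unit sphere, or the hyperboloid. A *quadric* is the zero set in $\mathbb M$ of a quadratic form $Q$ on $\mathbb R^{d+1}$, and $\nabla Q$ is the gradient of $Q|_{\mathbb M}$. An *ellipsoid* in $\mathbb H^d$ or in an open hemisphere is an ellipsoid in the Klein or gnomonic chart. A *billiard chord* is a geodesic segment that leaves $S$ into the enclosed domain and ends at its first return to $S$. Smooth means $C^\infty$.

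**Theorem A.** *Let $d\ge3$, and let $S$ be a smooth closed connected embedded hypersurface of $\mathbb R^d$, of $\mathbb H^d$, or of an open hemisphere of $\mathbb S^d$. Let $\delta:S\to(0,\pi/2)$ be a $C^1$ function. The following are equivalent.*

1. *Every billiard chord $pq$ making angle $\delta(p)$ with $S$ at $p$ makes angle $\delta(q)$ with $S$ at $q$.*
2. *$S$ is an ellipsoid $\{Q=0\}$, and $|\nabla Q|\sin\delta$ is constant on $S$.*

Condition 1 says that the hypersurface $\{(p,v)\in TS:|v|=\cos\delta(p)\}$ is invariant under the billiard map. Theorem A thus answers Bialy's question for all hypersurfaces of this form. It also strengthens [2, Theorem 3]. Indeed, scale $N$ so that $|N|>1$ and put $\sin\delta=1/|N|$. The identity of [2] is then needed only on one hypersurface of pairs $(p,q)$.

The constant-angle case contains the sphere theorems of [4, 5]. It removes their curvature hypothesis and extends them to the other two geometries.

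**Corollary B.** *If condition 1 holds with constant $\delta$, then $S$ is a geodesic sphere.*

Both statements follow from a local theorem.

**Theorem C.** *Let $d\ge3$. Let $S_1,S_2\subset\mathbb M$ be germs of smooth hypersurfaces at distinct, non-antipodal points $p_0,q_0$, and let $\delta_j:S_j\to(0,\pi/2)$ be smooth. Suppose that:*

* *the segment $p_0q_0$ makes angle $\delta_1(p_0)$ with $S_1$;*
* *for $(p,q)\in S_1\times S_2$ near $(p_0,q_0)$, if $pq$ makes angle $\delta_1(p)$ with $S_1$, then it makes angle $\delta_2(q)$ with $S_2$;*
* *the second fundamental form of $S_1$ at $p_0$ is nondegenerate, and $p_0$ is not umbilic.*

*Then both germs lie on one nondegenerate quadric $\{Q=0\}$, and $Q$ can be scaled so that $|\nabla Q|\sin\delta_j=1$ on $S_j$ for $j=1,2$.*

The implication $2\Rightarrow1$ is Joachimsthal's classical identity. Put $\operatorname{sn}L=L,\ \sin L,\ \sinh L$ for $\kappa=0,1,-1$, and let $\operatorname{cs}$ be the derivative of $\operatorname{sn}$. Suppose that $p$ and $q=(\operatorname{cs}L)p+(\operatorname{sn}L)u$ lie on $\{Q=0\}$, where $u$ is a unit tangent vector at $p$. The polar form satisfies $2Q(p,q)=(\operatorname{sn}L)\,dQ_p(u)$. Since it is symmetric, the angles $\theta_p,\theta_q$ of the chord satisfy
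$$|\nabla Q(p)|\sin\theta_p=|\nabla Q(q)|\sin\theta_q.\tag{1}$$

**On the hypotheses.** Gutkin's curves show that $d\ge3$ is needed. Two concentric spheres show that Theorem C fails at umbilics. By (1), the Clifford torus in $\mathbb S^3$ has the Gutkin property for every angle, so the hemisphere cannot be replaced by the whole sphere.

**Method.** We show that the chord length (its cotangent or hyperbolic cotangent if $\kappa\neq0$) is an algebraic function of the direction. We then determine this function from its behaviour at complex isotropic directions. The second-order comparison in §2 is in the spirit of [5, §3]. The use of isotropic directions is familiar from the work of Bolotin, Bialy–Mironov and Glutsyuk on polynomially integrable billiards, although here no algebraicity is assumed. Section 6 contains a version of the Maschke–Pick–Berwald characterization of quadrics, which we prove directly.

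Sections 2–6 prove Theorem C. Section 7 deduces Theorem A and Corollary B.

## 2. The basic identities

Write $S=S_1$. Let $\nu$ be its unit normal pointing to the side of the chord. Let $B=-d\nu$ denote both the shape operator and the second fundamental form, and let $C=\nabla B$. By the Codazzi equation, $C$ is totally symmetric. Shrink $S$ so that $B$ is everywhere nondegenerate and non-scalar. Put
$$\rho=\frac1{\sin\delta_1},\qquad r=\sqrt{\rho^2-1},\qquad \varepsilon=\frac{r^2}{\rho^2}\in(0,1),\qquad g=\nabla\log\rho .$$
Define symmetric tensors
$$R=\nabla g+g\otimes g-B^2+\kappa I,$$
$$T(u,v,w)=C(u,v,w)+\langle g,u\rangle B(v,w)+\langle g,v\rangle B(u,w)+\langle g,w\rangle B(u,v).$$

### Moving the base point

For $p\in S$ and $X\in\mathbb R^{d+1}$ write $X=\alpha p+\xi+h\nu$ with $\xi\in T_pS$. If $h\ne0$, put
$$x=\frac\xi h,\qquad \sigma=\frac\alpha h,\qquad Y=\frac{\sigma}{\rho^2},\qquad P=\tfrac12B(x,x)-\langle g,x\rangle,\qquad Z=\sigma-P .$$

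Keep $X$ fixed and move $p$ with velocity $w$. A dot denotes the covariant derivative on $S$. Differentiating the decomposition of $X$ gives
$$\dot\alpha=\kappa\langle w,\xi\rangle,\qquad \dot\xi=-\alpha w+hBw,\qquad \dot h=-B(w,\xi).$$
Hence
$$\dot h=-hB(w,x),\qquad \dot\sigma=\sigma B(w,x)+\kappa\langle w,x\rangle,\qquad \dot x=-\sigma w+Bw+B(w,x)x.\tag{2}$$
Substitute these into $\dot Z=\dot\sigma-\frac12C(w,x,x)-B(x,\dot x)+\langle\nabla_wg,x\rangle+\langle g,\dot x\rangle$, and use $\sigma=Z+P$. The result is
$$\dot Z=Z\big(2B(w,x)-\langle g,w\rangle\big)-\tfrac12T(w,x,x)+R(w,x)+B(g,w).\tag{3}$$

### The manifold of chords

Now take $X=q\in S_2$. Let $L$ be the distance from $p$ to $q$, and put $s=\operatorname{sn}L$. Let $h_2$ be the coordinate analogous to $h$, with the roles of $(p,S_1)$ and $(q,S_2)$ exchanged. Define
$$\Phi=\rho h-s,\qquad \Psi=f_q(p)-s,\qquad f_q(p)=h_2/\sin\delta_2(q).$$
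Here $f_q$ is a linear form on $\mathbb R^{d+1}$ that vanishes on $q$ and on $T_qS_2$. The hypothesis of Theorem C says that $\Phi=0$ implies $\Psi=0$.

For fixed $q$, the function $\Psi$ is defined for all $p\in\mathbb M$ near $p_0$. It equals $s(\sin\theta_q/\sin\delta_2(q)-1)$. In polar coordinates about $q$ we see that, where $\Psi=0$, its gradient in $\mathbb M$ is orthogonal to the chord and has length $\cot\delta_2(q)$. The chord is transverse to $S$, so $d_p\Psi\neq0$ on $T_pS$. Likewise $d_q\Phi\ne0$.

Thus $\Phi$ and $\Psi$ locally define the same hypersurface $M\subset S_1\times S_2$, and $\Phi=\lambda\Psi$ with $\lambda$ smooth and nowhere zero.

The map $(p,q)\mapsto(p,x)$ is a local diffeomorphism, because the chord is transverse to $S_2$. It identifies $M$ with an open subset of the sphere bundle $\{|x|=r(p)\}$. We shrink $S$ and $M$ so that all fibres $M_p$ are nonempty and connected. On $M$ put
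$$m=Yx+g-Bx,\qquad \Upsilon=Y^2+\kappa/\rho^2,$$
$$D(w)=\rho^2|w|^2-\langle w,x\rangle^2,\qquad E(w)=R(w,w)-T(w,w,x)+2ZB(w,w).$$
Since $s=\rho h$ and $\alpha=\operatorname{cs}L$ on $M$, we have $\Upsilon=(\rho s)^{-2}$.

**Lemma 1.** *On $M$ we have $m\ne0$ and $\ker d_p\Phi=\ker d_p\Psi=m^\perp$. Moreover,*
$$\lambda\,d\sigma=dP\quad\text{along each }M_p,\tag{4}$$
$$(1-\lambda)\Upsilon D(w)=E(w)\quad\text{for all }w\in T_pS\text{ with }w\perp m,\tag{5}$$
$$\cot^2\delta_2(q)=G:=\frac{|m|^2+\langle m,x\rangle^2}{\rho^2\Upsilon\lambda^2}.\tag{6}$$

*Proof.* Fix $q$. The chord has unit direction $(x+\nu)/\rho$ at $p$, so $\nabla^{\mathbb M}s=-sY(x+\nu)$. Together with (2), this gives $d_p\Phi=s\langle m,\cdot\rangle$ and proves the first sentence. Since $\nabla^{\mathbb M}\Psi\perp x+\nu$, we get
$$\lambda\nabla^{\mathbb M}\Psi=s\,(m-\langle m,x\rangle\nu).$$
Taking lengths proves (6).

Now fix $p$ and move along $M_p$. The derivative of $q/h=\sigma p+x+\nu$ lies in the span of $q$ and $T_qS_2$. Hence $f_q(p)\,d\sigma+f_q(dx)=0$. Here $f_q(p)=s$. Since $dx\perp x$,
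$$f_q(dx)=d_p\Psi(dx)=\frac s\lambda\langle m,dx\rangle=-\frac s\lambda\,dP.$$
This proves (4).

For (5), fix $q$ again. In $\mathbb M$ we have
$$\operatorname{Hess}f_q=-\kappa f_qI,\qquad \operatorname{Hess}s=-\kappa sI+(I-dL^2)/s,$$
and $(I-dL^2)(w,w)=D(w)/\rho^2$. Passing to the Hessian on $S$ adds the normal derivative times $B$. By (2),
$$\operatorname{Hess}^Sh(w,w)=h\big(\sigma B(w,w)-C(w,w,x)-|Bw|^2\big).$$
Therefore, on $M$,
$$s^{-1}\operatorname{Hess}^S\Phi(w,w)=R(w,w)-C(w,w,x)-2\langle g,w\rangle B(w,x)+(\sigma+Y)B(w,w)-\Upsilon D(w),$$
$$s^{-1}\lambda\operatorname{Hess}^S\Psi(w,w)=-\lambda\Upsilon D(w)-\langle m,x\rangle B(w,w).$$
These are equal for $w\perp m$, because $\Phi=\lambda\Psi$. Since $\sigma+Y+\langle m,x\rangle=2Z-\langle g,x\rangle$, we obtain (5). ∎

The main step is the following proposition, proved in §§3–5.

**Proposition 2.** *$Z$ is constant on each fibre $M_p$.*

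## 3. Branches at isotropic directions

### Restriction to a plane

Let $\Pi\subset T_pS$ be a 2-plane with orthonormal basis $e_1,e_2$, and let $\iota$ be the rotation of $\Pi$ by $\pi/2$. Extend all tensors complex-multilinearly. Parametrize the circle $|x|=r$ in $\Pi$ by
$$x=ze+z^{-1}\bar e,\qquad e=\tfrac r2(e_1-ie_2),\qquad z=\exp(it).$$
Then $\langle e,e\rangle=0$, $\langle e,\bar e\rangle=r^2/2$ and $\iota e=ie$.

Let $B_\Pi$ be the restriction of the form $B$ to $\Pi$, regarded also as an operator. Put
$$b=B(e,e),\qquad H=\tfrac12\operatorname{tr}B_\Pi,\qquad K=\det B_\Pi .$$
Then
$$B_\Pi e=He+\frac{2b}{r^2}\bar e,\qquad P=\tfrac12bz^2+O(z).\tag{7}$$
Assume that $B_\Pi$ is non-scalar and nondegenerate. Equivalently, $b\neq0$ and $K\ne0$. Since $B_\Pi\iota B_\Pi=K\iota$, the vector $w_0=-\iota B_\Pi e$ satisfies
$$B(w_0,e)=0,\qquad B(w_0,w_0)=Kb.\tag{8}$$

Let $a$ be the orthogonal projection of $g-Bx$ to $\Pi$, and put
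$$w=\iota(Yx+a).\tag{9}$$
Then $w\perp m$. With a prime denoting $\partial/\partial z$, Lemma 1 gives
$$\lambda\sigma'=P',\qquad (1-\lambda)\Upsilon\Delta=E(w),\tag{10}$$
where
$$\Delta=D(w)=\varepsilon\sigma^2+2\sigma\langle a,x\rangle+\langle a,x\rangle^2+|a|^2.\tag{11}$$

### Puiseux expansions of smooth functions

We will work on a manifold $\mathcal N$ of one of two kinds. If $d\ge4$, it is an arc of $M_p\cap\Pi$, with $p$ and $\Pi$ fixed. If $d=3$, it is $M$ itself, with $\Pi=T_pS$ and a smooth frame $e_1,e_2$. The following device lets us use field theory without assuming analyticity.

Let $\Omega\subset\mathcal N$ be any nonempty open set. By Zorn's lemma, choose a maximal family $\mathcal U$ of nonempty open subsets of $\Omega$ that is closed under finite intersections. By maximality, an open subset of $\Omega$ that meets every member of $\mathcal U$ belongs to $\mathcal U$.

Let $\mathbb E$ be the ring of smooth complex functions defined on members of $\mathcal U$, where two functions are identified if they agree on some member. *This ring is a field.* Indeed, either $\{F\ne0\}\in\mathcal U$, and $F$ is invertible, or this set misses some member, and $F=0$ in $\mathbb E$. Smooth vector fields and complex conjugation act on $\mathbb E$.

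Let $\mathbb F\subset\mathbb E$ be the subfield generated by the smooth complex functions of $p$ alone. For $d\geq4$ this is just $\mathbb C$. The derivation $\partial_z$ kills $\mathbb F$, hence every element algebraic over $\mathbb F$. So $z$ is transcendental over $\mathbb F$.

In both cases we will prove that **$Y$ is algebraic over $\mathbb F(z)$**. Assume this for the rest of the section. Put $\mathbb L=\mathbb F(z,Y)$, and let $\Bbbk$ be an algebraic closure of $\mathbb F$.

A *branch* at $z_0\in\Bbbk\cup\{\infty\}$ is an $\mathbb F(z)$-embedding of $\mathbb L$ into the field of formal Puiseux series over $\Bbbk$ in $z-z_0$, or in $1/z$ if $z_0=\infty$. These fields are algebraically closed, by the Newton–Puiseux theorem. We use two standard facts.

* Derivations extend uniquely to algebraic extensions in characteristic zero. Hence $\mathbb L$ is stable under $\partial_z$, and branches commute with $\partial_z$. For $d=3$, let $\partial_j$ be the derivative along $e_j$ at fixed $z$. It preserves $\mathbb F$ and $\mathbb L$ and extends to $\Bbbk$. On branches at $0$ and $\infty$ it acts coefficient by coefficient.
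* If $F\in\mathbb L$ has no pole on any branch, then $F'=0$. Indeed, the coefficients of its characteristic polynomial over $\mathbb F(z)$ are rational functions without poles, so they lie in $\mathbb F$.

Since $\Omega$ is arbitrary, **to prove $Z'=0$ on $\mathcal N$ it suffices to show that $Z$ has no pole on any branch.**

Replacing $e_2$ by $-e_2$ exchanges $e$ with $\bar e$ and $z$ with $1/z$. Statements about branches at $\infty$ therefore have counterparts at $0$. At $\infty$, the symbol $\deg$ denotes the largest exponent of $z$. The symbols $O,o,\sim$ refer to this degree, and apply to vectors componentwise.

As $P'\ne0$, equation (10) gives
$$Y'\ne0,\qquad \lambda=P'/\sigma'\in\mathbb L,\qquad 1-\lambda=Z'/\sigma'.$$

**Lemma 3.** *Neither $Y$ nor $Z$ has a pole on a branch at $z_0\ne0,\infty$. Every branch at $\infty$ is of one of two types.*

* *Polar: $\deg Y=2$, $w=iYz(e+O(z^{-2}))$, and*
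$$(1-\lambda)\Delta=-4PZ(1+o(1))+T(e,e,e)z^3+O(z^2).\tag{12}$$
* *Null: $\kappa=0$, $\deg Y=-2$, $w=z(w_0+o(1))$, and*
$$\Delta\sim4P^2,\qquad(1-\lambda)\Upsilon\sim-K,\qquad\lambda\sim-P/\sigma,\qquad \sigma P\sim-\rho^4K.\tag{13}$$

*Proof.* Suppose $Y$ has a pole at $z_0\neq0,\infty$. Then $\Upsilon\Delta$ has the order of $Y^4$, and $E(w)$ has at most the order of $Y^3$. So $\lambda$ takes the value $1$ at $z_0$. But $\lambda=P'/\sigma'$ vanishes there, a contradiction. Thus $Y$, and hence $Z$, has no pole there.

At $\infty$, suppose first that $\gamma=\deg Y>0$. Then $w=iYz(e+o(1))$ and $\Upsilon\sim Y^2$. By (10),
$$(1-\lambda)\Delta=-4PZ(1+o(1))+O(z^3),\qquad \deg\lambda=2-\gamma.$$
In (11) we have $\langle a,x\rangle\sim-2P$ and $|a|^2=O(z^2)$.

If $\gamma<2$, then $\Delta\sim4P^2$ and $Z\sim-P$. This gives $\lambda=o(1)$, contradicting $\deg\lambda>0$. If $\gamma>2$, then $\deg\Delta=2\gamma>\deg(PZ)$. This gives $\lambda\sim1$, contradicting $\deg\lambda<0$.

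So $\gamma=2$. Then $w=iYz(e+O(z^{-2}))$, $x=z(e+O(z^{-2}))$ and $\Upsilon=Y^2(1+O(z^{-4}))$. Substitution in (10) gives (12).

Suppose now that $Y=Y_0+Y_1$ with $Y_0\in\Bbbk$ and $\deg Y_1=-j<0$. Then
$$\deg\lambda=2+j,\qquad \Delta\sim4P^2,\qquad E(w)=O(z^4).$$
Hence
$$\Upsilon=(Y_0^2+\kappa/\rho^2)+2Y_0Y_1+Y_1^2=O(z^{-2-j}).$$
This forces $Y_0=0$ and $\kappa=0$. So $w=z(w_0+o(1))$, and (8) gives $E(w)\sim-4KP^2$. Thus $(1-\lambda)Y^2\sim-K$. Comparing degrees gives $j=2$. Then $\lambda=P'/\sigma'\sim-P/\sigma$, and the last relation in (13) follows. ∎

## 4. Proposition 2 for $d\ge4$

Fix $p$. Call $\Pi$ *good* if $B_\Pi$ is nondegenerate and non-scalar, and $\Pi$ contains a vector $x_0$ of length $r$ such that $B$ is non-scalar on $x_0^\perp$.

Each condition fails only on a proper algebraic subset of the Grassmannian. For the last one, note that some $x_0$ is orthogonal to two eigenvectors with different eigenvalues, because $\dim T_pS\ge3$. So good planes are dense, and it suffices to prove $Z'=0$ on $M_p\cap\Pi$ for good $\Pi$.

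**Algebraicity.** Choose unit vectors $v_1,v_2\perp x_0$ with $B(v_1,v_1)\ne B(v_2,v_2)$. The vectors
$$u_j=\langle m,x_0\rangle v_j-\langle m,v_j\rangle x_0$$
are orthogonal to $m$. By (5),
$$D(u_1)E(u_2)-D(u_2)E(u_1)=0.$$
The left side is a polynomial in $Y,z,z^{-1}$. At $x=x_0$, as polynomials in $Y$, the expressions $D(u_j)$ and $E(u_j)$ have the forms
$$\rho^2r^4Y^2+\cdots,\qquad 2\rho^2r^4B(v_j,v_j)Y^3+\cdots .$$
So the coefficient of $Y^5$ is not identically zero, and $Y$ is algebraic over $\mathbb C(z)$.

On any branch, (5) holds for all vectors orthogonal to $m$ with Puiseux series as entries. To see this, take an orthonormal basis $(e_j)$ of $T_pS$. The polarization of (5) on the vectors $m_je_k-m_ke_j$ is a set of identities in $\mathbb L$. These vectors span $m^\perp$ over any extension field.

**There are no null branches.** On a null branch, $m=-z(Be+o(1))$. Let $v\in T_pS\otimes\mathbb C$ satisfy $B(v,e)=0$. Apply (5) to
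$$v-\frac{\langle m,v\rangle}{\langle m,e\rangle}e=v+o(1).$$
By (13), the coefficients of $z^2$ give
$$K\langle v,e\rangle^2=-bB(v,v).$$
Since $B$ is nondegenerate and $B(e,e)\ne0$, the right side has rank $d-2\ge2$ on the hyperplane $B(v,e)=0$. The left side has rank at most one, a contradiction.

**$Z$ has no pole on a polar branch.** Take a real unit vector $v\perp\Pi$. Apply (5) to
$$u=v-\frac{\langle m,v\rangle}{\langle m,\bar e\rangle}\bar e=v+O(z^{-2}).$$
We have $D(u)\sim\rho^2$ and $E(u)=O(z)+O(Z)$. If $\gamma=\deg Z>0$, then $(1-\lambda)\Upsilon=\Upsilon Z'/\sigma'$ has degree $\gamma+2>\max(1,\gamma)$. This is impossible.

So $Z$ has no poles, and $Z'=0$. ∎

## 5. Proposition 2 for $d=3$

Now $\Pi=T_pS$, $w=\iota m$ and $\Delta=|m|^2+\langle m,x\rangle^2$. Let $V$ be the vector field on $M$ that fixes $q$ and moves $p$ with velocity $w$. It is tangent to $M$ by Lemma 1. Its action is given by (2) and (3), and (6) gives
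$$VG=0.$$

Put $\hat e=2\bar e/r^2$, so that $z=\langle x,\hat e\rangle$. The isotropic line fields are parallel, so $\nabla_w\hat e=\omega(w)\hat e$ for a complex 1-form $\omega$ on $S$. Thus
$$V=\sum_{j=1}^2\langle w,e_j\rangle\partial_j+(Vz)\partial_z,\qquad Vz=\langle Bw-\sigma w,\hat e\rangle+z\big(B(w,x)+\omega(w)\big).\tag{14}$$

### Step 1. Algebraicity

Suppose that $Y$ is transcendental over $\mathbb F(z)$. The rational function field $\mathbb F(z)(Y)$ is stable under $V$. It contains $\lambda=1-E(w)/(\Upsilon\Delta)$ and $G$. In this step only, $O$ refers to the degree in $Y$.

From (2), (9) and (14),
$$w=Y\iota x+O(1),\qquad Vz=-i\rho^2zY^2+O(Y),\qquad VY=O(Y^2).$$
In particular, $V$ raises the degree in $Y$ by at most two. We also have
$$\Delta=\rho^2r^2Y^2+2\rho^2\langle a,x\rangle Y+O(1),\qquad \lambda=1-\frac{2B(\iota x,\iota x)}{r^2Y}+O(Y^{-2}).$$
Hence
$$G=r^2+\frac{G_1}Y+O(Y^{-2}),\qquad G_1=2\langle g,x\rangle-2B(x,x)+4B(\iota x,\iota x).$$
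Using $\partial_t=iz\partial_z$ and $\partial_tx=\iota x$, we find
$$VG=\rho^2\big(2\langle g,\iota x\rangle-\partial_tG_1\big)Y+O(1)=12\rho^2B(x,\iota x)\,Y+O(1).$$
But $B(x,\iota x)=i(bz^2-\bar bz^{-2})\ne0$. This contradicts $VG=0$. So $Y$ is algebraic and Lemma 3 applies.

### Step 2. On a polar branch, $Z$ has no pole and $T(e,e,e)=0$

Write $\sigma\sim cz^2$. By (14), $Vz=iYz^3(b-c+o(1))$. Since $w=O(z^3)$, every nonzero series $F$ satisfies
$$VF=iYz^2F\,\big((b-c)\deg F+o(1)\big).\tag{15}$$
On the other hand, (2) gives $V\sigma=iYz^2\sigma(b+o(1))$. So $2(b-c)=b$, that is, $\sigma\sim P$. Consequently $\deg Z<2$, and (11) gives $\Delta\sim\varepsilon P^2$.

Suppose that $\gamma=\deg Z>0$. Insert (15) into (3) and divide by $iY$. This gives
$$(8-2\gamma+o(1))\,PZ=T(e,e,e)z^3.$$
Next insert $1-\lambda=Z'/\sigma'\sim\gamma Z/(2P)$ into (12). This gives
$$\big(4+\tfrac12\gamma\varepsilon+o(1)\big)PZ=T(e,e,e)z^3.$$
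As $0<\gamma<2$, the first equation forces $\gamma=1$. The two equations then force $\varepsilon=4$. This is impossible, since $0<\varepsilon<1$.

Hence $Z=O(1)$. Then $(1-\lambda)\Delta=O(z^2)$, and (12) gives $T(e,e,e)=0$.

Since $Y'\ne0$, the function $Y$ has a pole on some branch. So there is a polar branch at $\infty$ or at $0$. As $T$ is real, in either case
$$T(e,e,e)=T(\bar e,\bar e,\bar e)=0\quad\text{in }\mathbb F.\tag{16}$$

### Step 3. There are no null branches

Consider a null branch, so $\kappa=0$. From $w\perp m$ we get
$$B(w,x)=Y\langle w,x\rangle+\langle g,w\rangle=O(z).$$
Thus $Vz=O(z^2)$. It follows that, for $F_0\in\mathbb F$,
$$F=F_0+o(1)\quad\Longrightarrow\quad VF=z\big(dF_0(w_0)+o(1)\big).\tag{17}$$

By (6) and (13), $G\sim4\rho^2$. So $VG=0$ gives $\langle g,w_0\rangle=0$. Since $g$ is real and $w_0,\bar w_0$ are independent, $g=0$ in $\mathbb F$. Therefore $T=C$, $P=\frac12B(x,x)$ and $B(w,x)=O(1)$.

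Now (2) gives $V\sigma/\sigma=O(1)$ and $\dot x=O(z)$. Since $2VP=C(w,x,x)+2B(x,\dot x)$, we get
$$\frac{V(\sigma P)}{\sigma P}=z\Big(\frac{C(w_0,e,e)}b+o(1)\Big).$$
Apply (17) to $\sigma P\sim-\rho^4K$ and compare. We obtain
$$dK(w_0)/K=C(w_0,e,e)/b.$$
But $e,w_0$ is a $B$-orthogonal basis by (8), so
$$\frac{dK(w_0)}K=\operatorname{tr}(B^{-1}\nabla_{w_0}B)=\frac{C(w_0,e,e)}b+\frac{C(w_0,w_0,w_0)}{Kb}.$$
Thus $C(w_0,w_0,w_0)=0$. By conjugation and (16), the binary cubic form $C$ vanishes at $e,\bar e,w_0,\bar w_0$.

If $H\ne0$ in $\mathbb F$, these four vectors are pairwise independent, by (7) and $bK\ne0$. So $C=0$.

If $H=0$ in $\mathbb F$, then $dH=0$, which says that $C(\cdot,e,\bar e)=0$. With (16), this again gives $C=0$.

So $B$ is parallel on a nonempty open subset of $S$. Its eigenvalues are distinct, so the principal line fields are parallel and the metric is flat there. Since $\kappa=0$, the Gauss equation gives $K=0$, a contradiction.

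By Steps 2 and 3, $Z$ has no poles, so $Z'=0$. ∎

## 6. Construction of the quadric

By Proposition 2, $Z=\zeta(p)$ on $M$ for a smooth function $\zeta$. Thus $d\sigma=dP$ on $M_p$. As $B$ is non-scalar, $dP\ne0$ on a dense subset of $M_p$. So (4) gives $\lambda=1$. Putting $\tilde R=R+2\zeta B$, we can write (5) as
$$\tilde R(w,w)=T(w,w,x)\qquad(w\perp m).\tag{18}$$

**Claim: $T=0$ and $\tilde R=0$.** Fix $p$ and a plane $\Pi$ that meets $M_p$ and has $b\ne0$. Take $w$ as in (9), with $Y=(P+\zeta)/\rho^2$. By (7), $w=i(A_1e-A_2\bar e)$, where $A_1,A_2$ are Laurent polynomials with
$$A_1\sim\frac b{2\rho^2}z^3,\qquad A_2\sim\frac b{2\rho^2}\Big(1-\frac4\varepsilon\Big)z.$$
Equation (18) holds on an arc, so it is an identity of Laurent polynomials. It reads
$$A_1^2\tilde R(e,e)=A_1^2z\,T(e,e,e)+\big(A_1^2z^{-1}-2A_1A_2z\big)T(e,e,\bar e)+O(z^4).$$
The terms of degrees $7$, $6$ and $5$ give successively
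$$T(e,e,e)=0,\qquad\tilde R(e,e)=0,\qquad(8/\varepsilon-1)\,T(e,e,\bar e)=0.$$
Since the tensors are real, $T|_\Pi=0$ and $\tilde R|_\Pi$ is scalar. As $|w|^2=r^2A_1A_2\not\equiv0$, equation (18) gives $\tilde R|_\Pi=0$. The planes considered form a nonempty open subset of the Grassmannian, so the claim follows.

For $p\in S$ define a quadratic form in $X=\alpha p+\xi+h\nu$ by
$$Q_p(X)=\rho\Big(\alpha h-\tfrac12B(\xi,\xi)+h\langle g,\xi\rangle-\zeta h^2\Big).$$
It is nondegenerate because $B$ is. For $h\ne0$ it equals $\rho h^2(Z-\zeta)$.

Keep $X$ fixed and move $p$ with an arbitrary velocity $v$. By (2), (3) and the claim,
$$\dot Q_p(X)=\rho h^2\langle\chi,v\rangle,\qquad\chi=Bg-\zeta g-\nabla\zeta.$$
The function $Q_p(q)$ vanishes on $M$. Hence $\langle\chi,w\rangle=0$ for all $x\in M_p$ and all $w\perp m$. For $w=i(A_1e-A_2\bar e)$, the top coefficient gives $\langle\chi,e\rangle=0$. So $\chi$ is orthogonal to an open set of planes, and $\chi=0$.

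Therefore $Q=Q_p$ does not depend on $p$. By its definition, $Q(p)=0$ and $\nabla Q(p)=\rho\nu$ on $S_1$. Also $Q(q)=0$ for $(p,q)\in M$. The projection $M\to S_2$ is a submersion because $d_p\Phi\ne0$, so $Q$ vanishes on $S_2$ near $q_0$. Finally, (1) gives $|\nabla Q|\sin\delta_2=1$. This proves Theorem C. ∎

## 7. Proofs of Theorem A and Corollary B

Assume condition 1 of Theorem A. A billiard chord with initial angle $\delta(p)$ is transverse to $S$ at both ends, so nearby segments with ends on $S$ are also billiard chords. The set-up of §2 therefore applies near every such chord. Now $M_p$ is the whole sphere $|x|=r(p)$.

### Step 1. $\delta$ is smooth

The first sentence of Lemma 1 and identity (4) use only $d\Phi=\lambda\,d\Psi$ on $M$. So they hold for $\delta\in C^1$, with no assumption on $B$.

The vectors $m(x)$, $x\in M_p$, span $T_pS$. Otherwise some $v\ne0$ satisfies
$$Y\langle v,x\rangle=B(v,x)-\langle g,v\rangle\qquad\text{for all }x\in M_p.$$
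Taking $\pm x\perp v$ gives $\langle g,v\rangle=0$ and $Bv=kv$ for some $k$. Then $Y\equiv k$ on $M_p$. By (4), $P$ is constant on this sphere, so $g=0$ and $B=kI$ at $p$. Thus $m=0$, contradicting Lemma 1.

Suppose $\delta\in C^j$ with $j\ge1$. Choose local $C^j$ sections $x_1(p),x_2(p)$ of the sphere bundle such that $m(x_1),m(x_2)$ are independent. The corresponding endpoints $q_l$ and values $Y_l$, $l=1,2$, are $C^j$ in $p$. So are the hyperplanes $m(x_l)^\perp=\ker d_p\Psi(p,q_l)$, because $d_p\Psi$ involves no derivative of $\delta$.

These two hyperplanes span $T_pS$, and
$$\langle g,v\rangle=\langle Bx_l-Y_lx_l,v\rangle\qquad\text{for }v\in m(x_l)^\perp.$$
So $g\in C^j$ and $\delta\in C^{j+1}$. By induction, $\delta$ is smooth.

### Step 2. $S$ is an ellipsoid

Shrink a geodesic ball containing $S$ until its boundary touches $S$ at a point $p_*$. In the hemisphere, centre the ball at the pole. If the final radius is $\ell$, then all principal curvatures at $p_*$ are at least
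$$k_*=\frac{\operatorname{cs}\ell}{\operatorname{sn}\ell}>0,\qquad\text{and}\qquad \kappa+k_*^2>0.\tag{19}$$

Let $U$ be the component of $\{B>0\}$ containing $p_*$. Near each non-umbilic point of $U$, the hypersurface lies on a quadric, by Theorem C. Totally umbilic open pieces also lie locally on quadrics. So $S$ is locally a quadric on a dense open subset of $U$.

For $p\in U$, let $J_p$ be the space of quadratic forms whose restriction to $S$ has zero 4-jet at $p$. In a projective chart centred at $p$, write $S$ as
$$y=\beta(\eta)+O(|\eta|^3),$$
where $\beta$ is a definite quadratic form. Vanishing of the 2-jet shows that an element of $J_p$ has the form
$$c_1(y-\beta(\eta))+y\,l(\eta)+c_2y^2$$
with $l$ linear. If $c_1=0$, the terms of orders three and four give $l=0$ and $c_2=0$. So $\dim J_p\le1$, and every nonzero element of $J_p$ is nondegenerate.

The condition $J_p\ne0$ is closed and holds on a dense subset of $U$. Thus $J_p$ is the kernel of a smooth family of linear maps of constant rank, and $p\mapsto J_p$ is a smooth map to a projective space. It is locally constant on a dense open set, so it is constant.

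Hence $U$ lies on one nondegenerate quadric $\{Q=0\}$. Such a quadric has nondegenerate second fundamental form everywhere. By continuity, $B>0$ on the closure of $U$, so $U=S$. In the projective chart, $S$ is therefore a compact component of a nondegenerate quadric, that is, an ellipsoid.

### Step 3. The angle

Suppose $S$ is not totally umbilic. Its non-umbilic points are dense, by analyticity. By Theorem C and $\dim J_p=1$, the smooth function $|\nabla Q|\sin\delta$ is locally constant near each of them. So it is constant.

If $S$ is totally umbilic, it is a geodesic sphere. By symmetry, $|\nabla Q|$ is constant on $S$ and $\sigma$ is constant on each $M_p$. By (4), $P$ is constant on $M_p$, so $g=0$ and $\delta$ is constant.

This proves $1\Rightarrow2$. The converse is (1). ∎

### Proof of Corollary B

Let $\delta$ be constant, and suppose that the ellipsoid $S$ is not totally umbilic. By §6, $T=0$ on the dense set of non-umbilic points. Since $g=0$, it follows that $\nabla B=0$ on $S$.

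So the principal curvatures are constant and the eigenbundles are parallel. Two principal curvatures $k_1,k_2$ are different. A plane spanned by vectors from two different parallel eigenbundles has zero sectional curvature. The Gauss equation then gives $\kappa+k_1k_2=0$, contradicting (19). Hence $S$ is a geodesic sphere. ∎

## References

1. T. Aougab, X. Sun, S. Tabachnikov, Y. Wang, *On curves and polygons with the equiangular chord property*, arXiv:1311.0817.
2. M. Arnold, S. Tabachnikov, *Remarks on Joachimsthal integral and Poritsky property*, arXiv:2009.04988.
3. M. Berger, *Seules les quadriques admettent des caustiques*, Bull. Soc. Math. France 123 (1995), 107–116.
4. M. Bialy, *Gutkin billiard tables in higher dimensions and rigidity*, Nonlinearity 31 (2018), 2281–2293; arXiv:1710.02919.
5. M. Bialy, *Billiard characterization of spheres*, arXiv:1807.07712.
6. A. Glutsyuk, *On commuting billiards in higher-dimensional spaces of constant curvature*, Pacific J. Math. 305 (2020), 577–595.
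7. P. Gruber, *Only ellipsoids have caustics*, Math. Ann. 303 (1995), 185–194.
8. E. Gutkin, *Capillary floating and the billiard ball problem*, J. Math. Fluid Mech. 14 (2012), 363–382.
9. A. Bolsinov, V. Matveev, E. Miranda, S. Tabachnikov, *Open problems, questions, and challenges in finite-dimensional integrable systems*, arXiv:1804.03737.
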